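\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}

\newcommand{\bb}{\mathbb}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\x}{\times}
\newcommand{\sub}{\subseteq}

\begin{document}

\begin{center}
{\large EASTON'S THEOREM FOR THE TREE PROPERTY\\ AT DOUBLE SUCCESSORS UP TO $\aleph_{\omega+2}$}

\medskip
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
{\bf Abstract.} From an extendible cardinal with a supercompact cardinal above it, we realize any continuum function below a strong limit $\aleph_\omega$ in a model where $2^{\aleph_\omega}=\aleph_{\omega+2}$, the tree property holds at $\aleph_{\omega+2}$, and the tree property holds at every $\aleph_{n+2}$ for which $2^{\aleph_n}>\aleph_{n+1}$. By Specker's theorem, no other double successor in this interval can have the tree property. This answers a question of Stejskalov\'a.
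\end{quote}

\emph{MSC}: 03E35; 03E55

\emph{Keywords}: Easton's theorem; Tree property; Singular cardinals; Prikry forcing

\tableofcontents

\section{Introduction}

A regular uncountable cardinal $\mu$ has the \emph{tree property}, $\TP(\mu)$, if every tree of height $\mu$ with levels of size less than $\mu$ has a cofinal branch. Specker \cite{Spe} proved that $\TP(\nu^{++})$ requires $2^\nu>\nu^+$. One would like to know whether this is the only law of cardinal arithmetic that the tree property adds to those of $\mathsf{ZFC}$.

Below $\aleph_\omega$ the answer is positive. Building on Mitchell \cite{Mit} and Abraham \cite{Abr}, Cummings and Foreman \cite{CF} obtained the tree property at all $\aleph_{n+2}$. Stejskalov\'a \cite{Ste} added an arbitrary continuum function with $\aleph_{n+2}\le 2^{\aleph_n}<\aleph_\omega$. In these models $2^{\aleph_\omega}=\aleph_{\omega+1}$, so $\TP(\aleph_{\omega+2})$ fails.

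If $\aleph_\omega$ is a strong limit, then $\TP(\aleph_{\omega+2})$ requires a failure of the singular cardinals hypothesis. Such models were constructed by Friedman and Halilovi\'c \cite{FHa} and, with any finite gap at $\aleph_\omega$, by Friedman, Honzik and Stejskalov\'a \cite{FHS}. It has been difficult to combine the two lines of work. Friedman and Honzik \cite{FHo} obtained $2^{\aleph_\omega}=\aleph_{\omega+2}$ with the tree property at the cardinals $\aleph_{2n+2}$, and Unger extended this to all $\aleph_{n+2}$ (see \cite[Section 4]{Ste}). Neither result includes $\TP(\aleph_{\omega+2})$. Golshani \cite{Gol2} obtained the tree property at $\aleph_{\omega+2}$ and at the cardinals $\aleph_{2n+2}$. The models of Unger \cite{Ung3} and of Cummings, Hayut, Magidor, Neeman, Sinapova and Unger \cite{six} have the tree property at all $\aleph_{n+2}$ and at $\aleph_{\omega+2}$, but there $\aleph_\omega$ is not a strong limit.

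Stejskalov\'a \cite[Question 4.2]{Ste} asked whether $\TP(\aleph_{\omega+2})$ can be added to her theorem, and noted that this was open even when $2^{\aleph_n}=\aleph_{n+2}$ for all $n$. We show that it can, and we also remove the requirement that $\GCH$ fail everywhere below $\aleph_\omega$. For every nondecreasing $e:\omega\to\omega$ with $e(n)>n$, we construct a model in which $2^{\aleph_n}=\aleph_{e(n)}$ for all $n$, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and
\[
\TP(\nu^{++})\iff 2^\nu>\nu^+\qquad\text{for every infinite cardinal }\nu\le\aleph_\omega .
\]
This also answers the case $m=2$ of \cite[Question 4.1]{Ste}. The theorem does not cover larger values of $2^{\aleph_\omega}$, and it says nothing about $\aleph_{\omega+1}$.

\subsection{An outline of the argument}

We start with a measurable cardinal $\kappa$ such that $2^\kappa=\kappa^{++}=\lambda$, and we turn $\kappa$ into $\aleph_\omega$ by a Prikry forcing with interleaved collapses, a method going back to Magidor \cite{Mag}. In the usual versions of this forcing, each Prikry point $\beta$ survives together with its first few successors. This fixes a part of the continuum function and leaves a special Aronszajn tree on $\beta^+$.

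In our version all surviving cardinals between $\aleph_1$ and $\kappa$ are former supercompact cardinals. The collapse which starts below $\beta$ runs past $\beta$ up to the next supercompact cardinal, and the Cohen forcings may reach further still. The idea of collapsing past a Prikry point is due to Woodin, who removed $\beta^+$ in this way in order to restore $\GCH$ below $\aleph_\omega$ (see \cite{Gol1}). Three problems have to be solved.

The first is to find a guiding generic for posets of this length. We construct it together with the normal measure, by prescribing the values at $\kappa$ of the images of the Cohen functions. This uses Woodin's modification of generic filters and a construction in $\kappa^+$ stages in the spirit of Gitik and Shelah \cite{GS}. The resulting Prikry forcing is $\kappa^+$-cc, although conditions with the same stem need not be compatible.

The second is to preserve $\TP(\lambda)$. Honzik and Stejskalov\'a \cite{HS} showed that the tree property in the Mitchell model survives every $\kappa^+$-cc forcing which belongs to the Cohen submodel. Our forcing is defined from the generic collapse of $\lambda$, so their theorem does not apply. We use Lemma \ref{branch} instead.

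The third is that the preparation which keeps $\kappa$ measurable makes $2^\beta$ equal to the next supercompact cardinal. We keep this cardinal indestructibly generically supercompact, and we show that this is enough for a variant of the iteration from \cite{CF} and \cite{Ste}. As in Neeman \cite{Nee}, all Cohen forcings in this iteration come from the ground model. The Prikry forcing interleaves only Cohen forcings and Levy collapses, and the final model is the submodel determined by their projections to the iteration.

Section \ref{prelim} contains the general tools. The forcing is defined in Section \ref{forcing}, the continuum function is computed in Section \ref{cont}, and the tree property is verified in Section \ref{tp}.

\section{Preliminaries}\label{prelim}

\subsection{Some basic properties of forcing notions}

A forcing is \emph{$\mu$-closed} if its decreasing sequences of length less than $\mu$ have lower bounds. The \emph{Cohen forcing at $\rho$} with set of coordinates $I$, denoted $\Add(\rho,I)$, consists of the partial functions from $I\x\rho$ to $\rho$ of size less than $\rho$. If $\bb A$ is this forcing, then $\bb A\rest J=\Add(\rho,I\cap J)$. Background on the following facts and on lifting embeddings can be found in \cite{Cum}.

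\begin{fact}[Easton]\label{easton}
Let $\mu$ be regular and uncountable, let $P$ be $\mu$-cc and let $Q$ be $\mu$-closed.
\begin{enumerate}[(i)]
\item $Q$ forces that $P$ is $\mu$-cc. Generic filters for $P$ and for $Q$ are mutually generic, and every ${<}\mu$-sequence of ordinals added by $P\x Q$ is added by $P$.
\item If $D\sub P\x Q$ is dense and open, then so is the set of $q\in Q$ for which $\{p\mid (p,q)\in D\}$ is dense in $P$.
\end{enumerate}
\end{fact}

The \emph{term forcing} of a $P$-name $\dot Q$ consists of the names for elements of $\dot Q$, ordered by what the trivial condition forces. Its product with $P$ projects onto $P*\dot Q$, and it is $\mu$-closed if $\dot Q$ is forced to be $\mu$-closed.

\begin{fact}\label{absorb}
Let $\theta$ be regular and uncountable.
\begin{enumerate}[(i)]
\item If $Q$ is $\theta$-closed and $|Q|\le\zeta=\zeta^{<\theta}$, then the separative quotients of $Q\x\Col(\theta,\zeta)$ and $\Col(\theta,\zeta)$ have isomorphic dense subsets.
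\item Let $\mu>\theta$ be regular with $|\xi|^{<\theta}<\mu$ for all $\xi<\mu$. Then $\Col(\theta,{<}\mu)$ adds a generic filter for any ${<}\theta$-support product of $\mu$ many $\theta$-closed posets of size less than $\mu$.
\end{enumerate}
\end{fact}

Part (ii) follows by applying (i) at a separate coordinate for each factor.

\subsection{Trees and forcing}

We always assume that the $\xi$-th level of a $\nu^{++}$-tree is a subset of $\{\xi\}\x\nu^+$. The first fact is due to Kurepa (see \cite[Proposition 7.9]{Kan}), and the second is from \cite{Ung2}.

\begin{fact}\label{kurepa}
A tree of height $\nu^{++}$ whose levels have size at most $\nu$ has a cofinal branch.
\end{fact}

\begin{fact}\label{square}
If $\mu$ is regular and $P\x P$ is $\mu$-cc, then $P$ adds no new cofinal branch to a tree of height $\mu$.
\end{fact}

The next lemma extends the branch lemma of Unger \cite{Ung1} by allowing a further forcing with the chain condition after the closed forcing. The last part of its proof is Silver's splitting argument.

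\begin{lemma}\label{branch}
Suppose that $2^\nu\ge\nu^{++}$, $P$ is $\nu^+$-cc, $Q$ is $\nu^+$-closed, and $H\x J$ is $P\x Q$-generic. Then a $\nu^{++}$-Aronszajn tree of $V[H]$ has no cofinal branch in any $\nu^+$-cc extension of $V[H\x J]$.
\end{lemma}

\begin{proof}
Put $\gamma=\nu^{++}$ and suppose the lemma fails. Working below a condition, we may assume that $P$ forces $\dot T$ to be a $\gamma$-Aronszajn tree, and that $P\x Q$ forces that $\dot R$ is $\nu^+$-cc and $\dot b$ is an $\dot R$-name for a cofinal branch of $\dot T$. Let $\dot S$ be the $P\x Q$-name for the set of nodes which some condition of $\dot R$ forces into $\dot b$. This set is downward closed, and each of its nodes has extensions in it on all higher levels.

Let $H\x J_0\x J_1$ be $P\x Q\x Q$-generic, and let $R_i,S_i$ be the interpretations of $\dot R,\dot S$ by $H\x J_i$. We claim that $S_0\cap S_1$ has height less than $\gamma$. By Fact \ref{easton}, applied in $V[J_i]$ to $P*\dot R$ and $Q$, the forcing $R_i$ is still $\nu^+$-cc in $V[H\x J_0\x J_1]$. So in this model the antichains of $S_i$ have size at most $\nu$. Since $\gamma$ has cofinality greater than $\nu$ there, the minimal nodes of $S_0\setminus S_1$ and of $S_1\setminus S_0$ all lie below some level $\xi<\gamma$. Suppose that $t\in S_0\cap S_1$ is on level $\xi$. Then $S_0$ and $S_1$ contain the same nodes comparable with $t$. By mutual genericity the set of these nodes belongs to $V[H]$. It is a subtree of height $\gamma$ with levels of size at most $\nu$, which contradicts Fact \ref{kurepa}. This proves the claim.

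In $V[J_0\x J_1]$ the forcing $P$ is $\nu^+$-cc, so its trivial condition forces a bound on the height of $S_0\cap S_1$. Hence every $q\in Q$ has extensions $q_0,q_1$ such that, for some $\xi<\gamma$,
\begin{equation}\label{split}
(1,q_0,q_1)\Vdash \dot S_0\cap\dot S_1\text{ lies below level }\xi .
\end{equation}
Let $\chi\le\nu$ be least with $2^\chi\ge\gamma$, so that $2^{<\chi}<\gamma$. In $V$ choose conditions $q_s$ for $s\in 2^{\le\chi}$, decreasing along branches, such that each pair $q_{s\cat0},q_{s\cat1}$ satisfies (\ref{split}). One $\xi<\gamma$ works for all these pairs. For $s\in2^\chi$ choose $(p_s,q'_s)\le(1,q_s)$ which forces a specific node of level $\xi$ into $\dot S$. The same node is chosen for $\nu^+$ many $s$, and two of the corresponding conditions $p_s$ are compatible. This contradicts (\ref{split}).
\end{proof}

\subsection{Mitchell forcing}

\begin{definition}
Let $\theta<\mu$ be regular and uncountable, and let $f:\mu\to\mu$ satisfy $f(\xi)\ge\xi$. Let $\bb A$ be a $\theta$-cc Cohen forcing, possibly from an inner model, with coordinates in $\mu$. The forcing $\bb M(\theta,\mu,\bb A,f)$ consists of the pairs $(a,q)$ where $a\in\bb A$, $q$ is a function on a subset of the interval $(\theta,\mu)$ of size less than $\theta$, and each $q(\xi)$ is an $\bb A\rest\xi$-name for a condition in $\Col(\theta,f(\xi))$. We put $(a',q')\le(a,q)$ if $a'\le a$ and, for every $\xi$ in the domain of $q$, $q'(\xi)$ is defined and $a'\rest\xi\Vdash q'(\xi)\le q(\xi)$.
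\end{definition}

The conditions $(\emptyset,q)$ form the \emph{term forcing} of $\bb M=\bb M(\theta,\mu,\bb A,f)$. We use the product analysis from \cite{Abr} and \cite{CF} in the following form.

\begin{fact}\label{mitchell}
\begin{enumerate}[(i)]
\item The term forcing is $\theta$-directed closed, and its product with $\bb A$ projects onto $\bb M$. The forcing $\bb M$ collapses all cardinals in $(\theta,\mu)$.
\item Let $\theta<\gamma<\mu$. In the extension by $\bb M\rest\gamma$, the quotient of $\bb M$ is a projection of $\bb A\rest[\gamma,\mu)\x\Col(\theta,f(\gamma))\x\bb T'$, where $\bb T'$ is $\theta$-closed. The generic filters for the first two factors belong to the extension by $\bb M$.
\end{enumerate}
\end{fact}

\subsection{Laver preparation with a Cohen part}

We combine Laver's preparation \cite{Lav} with a Cohen forcing, in the way that the third coordinate is combined with a Cohen forcing in \cite{Abr} and \cite{CF}, but with Easton support.

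\begin{definition}\label{laverdef}
Let $\sigma$ be Mahlo, let $\rho<\sigma$ be an uncountable cardinal, and let $\ell:\sigma\to V_\sigma$. Let $\bb A$ be either trivial or, if $\rho$ is inaccessible, $\Add(\rho,\sigma)$. We define $\bb L_\xi$ by recursion on $\xi\le\sigma$. An inaccessible $\zeta>\rho$ is \emph{active} if $\ell[\zeta]\sub V_\zeta$ and $\ell(\zeta)=(\dot{\bb X}_\zeta,\Theta_\zeta)$, where $\dot{\bb X}_\zeta$ is an $\bb L_\zeta$-name for a $\zeta$-directed closed forcing and $\Theta_\zeta\ge\zeta$ is an ordinal.

The conditions of $\bb L_\xi$ are the pairs $(a,b)$ where $a\in\bb A\rest\xi$, the domain of $b$ is an Easton set of active cardinals below $\xi$, and $b(\zeta)$ is an $\bb L_\zeta$-name for an element of $\dot{\bb X}_\zeta$. We put $(a',b')\le(a,b)$ if $a'\le a$ and $(a',b')\rest\zeta\Vdash b'(\zeta)\le b(\zeta)$ for all $\zeta$ in the domain of $b$. Let $\bb L=\bb L_\sigma$. The \emph{associated function} is given by $f(\zeta)=\Theta_\zeta$ for active $\zeta$, and $f(\zeta)=\zeta$ otherwise.
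\end{definition}

The forcing $\bb L$ is $\rho$-directed closed. The product analysis applies to it as well, with the conditions $(\emptyset,b)$ as the term forcing.

\begin{fact}\label{laverfact}
$\bb L$ is a projection of $\bb A\x\bb T$ with $\bb T$ $\rho^+$-closed. Let $\gamma\in(\rho,\sigma]$ be Mahlo with $\ell[\gamma]\sub V_\gamma$. Then $\bb L_\gamma$ is $\gamma$-cc and has size at most $\gamma$. In the extension by $\bb L_\gamma$, the quotient of $\bb L$ is a projection of $\bb A\rest[\gamma,\sigma)\x\bb T'$ with $\bb T'$ $\rho^+$-closed. If $\gamma$ is active, the same holds in the extension by $\bb L_\gamma*\dot{\bb X}_\gamma$ with $\bb T'$ $\Theta_\gamma^+$-closed.
\end{fact}

For the last statement, note that the next active cardinal is greater than both $\Theta_\gamma$ and the size of $\bb L_\gamma*\dot{\bb X}_\gamma$.

\begin{lemma}\label{laver}
Suppose that $\sigma$ is supercompact, $\ell$ is a Laver function, and $\GCH$ holds from $\sigma$ on. Let $V^*$ be an extension by $\bb L*\dot{\bb X}$, where $\dot{\bb X}$ is forced to be $\sigma$-directed closed. For every sufficiently large regular $\Theta$ there is a Cohen forcing $\bb C$ at $\rho$, trivial if $\bb A$ is trivial, with the following property. In any $\bb C$-generic extension $V^*[C]$ there is an elementary embedding $j:V^*\to M^*$ with critical point $\sigma$ such that $j(f)(\sigma)=\Theta<j(\sigma)$ and $M^*$ is closed under $\Theta$-sequences.
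\end{lemma}

\begin{proof}
Write $V^*=V[L*J]$. Take a $\Theta$-supercompactness ultrapower $j:V\to M$ with $j(\ell)(\sigma)=(\dot{\bb X},\Theta)$, and let $\bb C=j(\bb A)\rest[\sigma,j(\sigma))$. In $M[L*J]$ consider the quotient of $j(\bb L)$, followed by $j(\dot{\bb X})$ below a lower bound of $j[J]$. By Fact \ref{laverfact}, and by passing to the term forcing of the last step, this is a projection of $\bb C\x\bb T$ with $\bb T$ $\Theta^+$-closed.

The model $M[L*J]$ is closed under $\Theta$-sequences in $V^*$. It has at most $j(\chi)$ subsets of $\bb T$, for some $\chi$ which does not depend on $\Theta$, and $|j(\chi)|\le\Theta^+$ when $\Theta$ is large. So $V^*$ contains a $\bb T$-generic filter over $M[L*J]$. Together with $C$ it gives a lifting $j:V^*\to M^*$. The model $M^*$ contains $M[L*J][C]$, which is closed under $\Theta$-sequences in $V^*[C]$ because $\bb C$ is $\rho^+$-cc.
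\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
Assume $\GCH$. Let $\kappa$ be extendible and let $\lambda$ be the least supercompact cardinal above $\kappa$. Let $e:\omega\to\omega$ be nondecreasing with $e(n)>n$ for all $n$. Then there is a generic extension in which:
\begin{enumerate}[(i)]
\item $\kappa=\aleph_\omega$ and $\lambda=\aleph_{\omega+2}=2^{\aleph_\omega}$,
\item $2^{\aleph_n}=\aleph_{e(n)}$ for every $n<\omega$,
\item the tree property holds at $\aleph_{n+2}$ whenever $e(n)\ge n+2$,
\item the tree property holds at $\aleph_{\omega+2}$.
\end{enumerate}
\end{theorem}

\subsection{The forcing}\label{forcing}

\subsubsection{The preparation}

Being extendible, $\kappa$ is a limit of supercompact cardinals. Let $X$ be the set of measurable limits of supercompact cardinals below $\kappa$. For $\alpha\in X$ let $\sigma_0(\alpha)<\sigma_1(\alpha)<\cdots$ be the first $\omega$ supercompact cardinals above $\alpha$. Let $\sigma_0(0)=\omega$ and $\sigma_1(0)=\omega_1$, and let $\sigma_2(0)<\sigma_3(0)<\cdots$ be the first $\omega$ supercompact cardinals. These notions always refer to $V$.

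Let $k:V_\eta\to V_{\eta'}$ witness the extendibility of $\kappa$, with $k(\kappa)>\eta$. If $\eta$ is large enough, then $\lambda$ is the least supercompact cardinal above $\kappa$ in $V_{k(\kappa)}$, so $k(\sigma_0)(\kappa)=\lambda$. Hence the ultrapower $j_0:V\to M$ by the normal measure on $\mathcal P_\kappa(\lambda)$ derived from $k$ satisfies
\begin{equation}\label{sigma0}
\kappa\in j_0(X)\quad\text{and}\quad j_0(\sigma_0)(\kappa)=\lambda .
\end{equation}

Let $\Sigma$ be the set of supercompact cardinals below $\kappa$ which are not limits of supercompact cardinals. For $\sigma\in\Sigma$ let $\sigma^-$ be the supremum of the smaller supercompact cardinals, or $\omega_1$ if there are none. Let $\bb G$ be the Easton support iteration which at each $\sigma\in\Sigma$ uses the forcing of Definition \ref{laverdef}, with $\rho=\sigma^-$ and a Laver function for $\sigma$. The Cohen part is $\Add(\sigma^-,\sigma)$ if $\sigma^-\in X$ and is trivial otherwise. The forcing before stage $\sigma$ has size less than $\sigma$, so $\sigma$ is still supercompact at that stage. Let $f_\sigma$ be the associated function. Let $G$ be $\bb G$-generic and put $V_0=V[G]$.

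In $V_0$ the continuum hypothesis holds, $\kappa$ is inaccessible, $\lambda$ is weakly compact, and $\GCH$ holds from $\kappa$ on. The forcing after stage $\sigma$ is $\sigma$-directed closed, so Fact \ref{laverfact} and Lemma \ref{laver} give the following.

\begin{lemma}\label{V0}
In $V_0$, let $\sigma\in\Sigma$.
\begin{enumerate}[(i)]
\item If $\sigma^-\notin X$, then $\sigma$ is inaccessible. If $\sigma^-\in X$, then $\sigma^-$ is inaccessible, $\sigma^{<\sigma}=\sigma$, and $|\xi|^{<\sigma^-}<\sigma$ for all $\xi<\sigma$.
\item The conclusion of Lemma \ref{laver} holds, with $\rho=\sigma^-$ and $f=f_\sigma$, for every $\sigma$-directed closed extension $V^*$ of $V_0$.
\end{enumerate}
\end{lemma}

By (\ref{sigma0}), $j_0(\bb G)$ begins with $\bb G*\dot{\bb L}$, where $\bb L$ is a forcing as in Definition \ref{laverdef} with Cohen part $\bb A=\Add(\kappa,\lambda)^{V_0}$. From now on $\bb L$ and $\bb A$ denote these particular forcings. In $V_0$ let
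\[
\bb W=\{(a,b,q)\mid (a,b)\in\bb L\text{ and }(a,q)\in\bb M(\kappa^+,\lambda,\bb A,\mathrm{id})\},
\]
ordered by the conjunction of the two orderings. Let $W$ be a $\bb W$-generic extension of $V_0$, and let $A$ and $L$ be the induced filters on $\bb A$ and $\bb L$. Thus $V_0[A]\sub V_0[L]\sub W$.

The forcing $\bb W$ is a projection of the product of $\bb A$ with the two term forcings, which are $\kappa^+$-closed. So $W$ has the same $\kappa$-sequences of ordinals as $V_0[A]$, and the same ${<}\kappa$-sequences as $V_0$. Suppose that $\gamma\in(\kappa,\lambda]$ is Mahlo and closed under the function $\ell$ of $\bb L$. Then $\bb W\rest\gamma$ is $\gamma$-cc, since supports are bounded in every inaccessible above $\kappa$, and it forces $2^\kappa=\gamma=\kappa^{++}$. By Facts \ref{mitchell} and \ref{laverfact}, in the extension by $\bb W\rest\gamma$,
\begin{equation}\label{quot}
\text{the quotient of $\bb W$ is a projection of }\bb A\rest[\gamma,\lambda)\x\bb T'\text{, with $\bb T'$ $\kappa^+$-closed.}
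\end{equation}

We call a model $W'$ of $\mathsf{ZFC}$ \emph{admissible} if $W\sub W'\sub V_0[A\x J]$, where $J$ is generic for a $\kappa^+$-closed forcing of $V_0$ and may be taken from an outer model. The model $W$ is admissible, and all admissible models have the same $\kappa$-sequences of ordinals.

\subsubsection{The iteration along a given sequence}\label{iter}

Choose $0=k_0<k_1<\cdots$ such that $k_{n+1}\ge k_n+2$, and $e(i)<k_{n+2}$ whenever $i<k_{n+1}$. Given a sequence $0=\alpha_0<\alpha_1<\cdots$ with $\alpha_n\in X$ for $n\geq 1$, put
\[
\mu_{k_n+r}=\sigma_r(\alpha_n)\qquad\text{for }r<k_{n+1}-k_n .
\]
The $\alpha_n$ will be the Prikry points, and $\mu_i$ will become $\aleph_i$. Each forcing in this subsection depends on finitely many $\alpha_n$ and is defined in $V_0$. By Lemma \ref{V0}(i), $\mu_i^{<\mu_i}=\mu_i$ and $|\xi|^{<\mu_i}<\mu_{i+1}$ for $\xi<\mu_{i+1}$. Let
\[
\bb A_i=\Add(\mu_i,\mu_{e(i)}),\qquad \bb F_0=\bb A_0,\qquad \bb F_i=\bb A_i\x\Col(\mu_i,{<}\mu_{i+1})\quad(i\ge1).
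\]
Then $\bb F_i$ is $\mu_i$-closed and $\mu_{i+1}$-Knaster. Let $\bb R_0$ be trivial and let $\bb R_{i+1}=\bb R_i*\dot{\bb M}_i$, where
\[
\bb M_i=\bb M(\mu_{i+1},\mu_{i+2},\bb A_i\rest\mu_{i+2},f_{\mu_{i+2}})
\]
is computed in the extension by $\bb R_i$. Finally, let
\[
\bb E_i=\prod_{k<i}\bb A_k\rest[\mu_{k+2},\kappa),\qquad \bb Z_i=\bb R_i\x\bb E_i\x\bb A_i .
\]

\begin{lemma}\label{Z}
\begin{enumerate}[(i)]
\item $\bb R_i$ and $\bb Z_i$ are $\mu_{i+1}$-Knaster, with dense subsets of size at most $\mu_{i+1}$ and $\mu_{e(i)}$, respectively.
\item A generic filter $Z_i\x H_{i+1}$ for $\bb Z_i\x\bb F_{i+1}$ determines a generic filter $Z_{i+1}$ for $\bb Z_{i+1}$. The models $V_0[Z_i]\sub V_0[Z_{i+1}]$ have the same $\mu_i$-sequences of ordinals.
\item In $V_0[Z_i]$ we have $\mu_k=\aleph_k$ for $k\le i+1$, and $2^{\mu_i}=\mu_{e(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction. Given (i) for $i$, the product $\bb R_i\x\bb A_i$ is $\mu_{i+1}$-cc, so $\bb M_i$ is well defined. For $\xi\in(\mu_{i+1},\mu_{i+2})$ consider the term forcing of nice $\bb R_i\x\bb A_i\rest\xi$-names for elements of $\Col(\mu_{i+1},f_{\mu_{i+2}}(\xi))$. It is $\mu_{i+1}$-closed and has size less than $\mu_{i+2}$. Let $\bb T_{i+1}$ be the ${<}\mu_{i+1}$-support product of these term forcings. It has size $\mu_{i+2}$, and it is $\mu_{i+2}$-Knaster by a $\Delta$-system argument.

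By the chain condition of $\bb R_i$, the product $\bb R_i\x\bb T_{i+1}$ projects to $\bb R_i$ followed by the term forcing of $\bb M_i$. Hence $\bb R_i\x\bb A_i\rest\mu_{i+2}\x\bb T_{i+1}$ projects onto a dense subset of $\bb R_{i+1}$, and $\bb Z_i\x\bb T_{i+1}\x\bb A_{i+1}$ projects onto a dense subset of $\bb Z_{i+1}$. This gives (i) for $i+1$, and (ii) follows from Facts \ref{absorb}(ii) and \ref{easton}. Part (iii) follows from (i), (ii), Fact \ref{mitchell}(i) and a count of nice names.
\end{proof}

We fix in $V_0$, for all possible finite sequences of the $\alpha_n$, the names by which $Z_{i+1}$ is obtained in (ii). The forcings which we interleave in the Prikry forcing are
\[
\bb Q_n(\alpha_n,\alpha_{n+1})=\prod_{k_n\le i<k_{n+1}}\bb F_i .
\]
By the choice of the $k_n$, this product depends only on $n$, $\alpha_n$ and $\alpha_{n+1}$. Thus $\bb Q_n(\alpha,\beta)$ is defined for $\alpha<\beta$ in $X$ if $n\ge1$, and for $\alpha=0$ and $\beta\in X$ if $n=0$. It is $\sigma_0(\alpha)$-closed, $\sigma_0(\beta)$-Knaster, and of size less than $\kappa$.

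\subsubsection{The measure and the guiding filters}

\begin{definition}
Let $U\in W$ be a normal measure on $\kappa$ with $X\in U$, and let $\langle Q_\alpha\mid\alpha\in X\rangle\in W$ be a sequence of posets. A \emph{guide} for this sequence is a set $K\sub\prod_\alpha Q_\alpha$ in $W$ such that:
\begin{enumerate}[(i)]
\item any two elements of $K$ have a lower bound in $K$ modulo $U$,
\item if a sequence of dense open sets $D_\alpha\sub Q_\alpha$ belongs to an admissible model, then some $h\in K$ satisfies $h(\alpha)\in D_\alpha$ for $U$-almost all $\alpha$.
\end{enumerate}
\end{definition}

We first find a guide for a sequence of posets which covers all later needs. For $\alpha\in X$ let
\[
\bb K^0_\alpha=\Add(\sigma_0(\alpha),\lambda)\x\Col(\sigma_0(\alpha),{<}\sigma_1(\alpha)).
\]
Let $\bb K^1_\alpha$ be the full product, over $1\le r<\omega$, of the posets of partial functions from $\lambda$ to $\kappa^+$ of size less than $\sigma_r(\alpha)$. These posets belong to $V_0$. The first is $\sigma_0(\alpha)$-closed and $\sigma_1(\alpha)$-cc, and the second is $\sigma_1(\alpha)$-closed. For $x\in[\lambda]^\kappa\cap V_0$ and $\eta<\kappa^+$, let $\bb K^1_\alpha(x,\eta)$ consist of the conditions whose components have domain contained in $x$ and range contained in $\eta$. It has size at most $\kappa$.

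\begin{lemma}\label{guide}
In $W$ there are a normal measure $U$ on $\kappa$ with $X\in U$ and $[\sigma_0]_U\le\lambda$, and a guide for $\langle\bb K^0_\alpha\x\bb K^1_\alpha\mid\alpha\in X\rangle$.
\end{lemma}

\begin{proof}
The construction takes place in $V_0[L]$, in which $M[G*L]$ is closed under $\lambda$-sequences. The rest of $j_0(\bb G)$ is $\lambda^+$-closed and has $|j_0(\kappa)|=\lambda^+$ maximal antichains in $M[G*L]$. So we can build a generic filter for it and lift $j_0$ to $j:V_0\to M_0$. In the same way we build a $j(\bb A)$-generic filter $A^*$ over $M_0$ which contains $\bigcup j[A]$. Both $M_0$ and $M_0[A^*]$ are closed under $\lambda$-sequences.

Let $a_\xi:\kappa\to\kappa$, for $\xi<\lambda$, be the functions added by $A$. Given $y:\lambda\to j(\kappa)$, change the value of $A^*$ at each point $(j(\xi),\kappa)$ to $y(\xi)$. The change is given by a single condition of $M_0$, so the result is again generic, and it still contains $j[A]$. We obtain a lifting
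\[
j_y:V_0[A]\to M_0[A^*]\quad\text{with}\quad j_y(a_\xi)(\kappa)=y(\xi).
\]
If $I\in V_0$ is a subset of $\lambda$ and $u\in V_0[A\rest I]$, then $j_y(u)$ depends only on $y\rest I$. The map $y\mapsto j_y(u)$ belongs to $M_0[A^*]$, since it is computed from $A^*$ and the image of a name for $u$. We choose $y$ in two rounds.

In $V_0$ partition $\lambda$ into sets $I^0_\eta,I^1_\eta$, $\eta<\kappa^+$, each of size $\lambda$. Let $I_{<\eta}$ be the union of the sets with index less than $\eta$, and let $V^\eta=V_0[A\rest I_{<\eta}]$. Put $\sigma=j(\sigma_1)(\kappa)$. This cardinal is greater than $\lambda$ and inaccessible in $M_0[A^*]$.

\emph{First round.} By recursion on $\eta<\kappa^+$ we choose an ordinal $\delta_\eta<\sigma$, the values of $y$ on $I^1_\eta$, and a condition $c_\eta\in j(\bb K^1)_\kappa$ with range in $j(\eta)$, so that the $c_\eta$ are decreasing. Say that $z:\lambda\to j(\kappa)$ is \emph{$\eta$-allowed} if for all $\eta'<\eta$ it agrees with $y$ on $I^1_{\eta'}$ and takes values below $\delta_{\eta'}$ on $I^0_{\eta'}$. In $M_0$, the $\eta$-allowed functions have fewer than $\sigma$ restrictions to $I_{<\eta}$. Hence we can choose $\delta_\eta$ and $c_\eta$ so that for every $\eta$-allowed $z$:
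\begin{enumerate}[(a)]
\item $j_z(u)(\kappa)<\delta_\eta$ for every $u\in V^\eta\cap\prod_{\alpha}\sigma_1(\alpha)$;
\item $c_\eta\rest j(x)\in j_z(D)_\kappa$ for every $x\in[\lambda]^\kappa\cap V_0$ and every sequence $D\in V^\eta$ of dense open sets $D_\alpha\sub\bb K^1_\alpha(x,\eta)$.
\end{enumerate}
Indeed, there are only $\lambda$ many $u$, $x$ and $D$. So the requirements form a family of size less than $\sigma$ in $M_0[A^*]$, where the poset of conditions with range in $j(\eta)$ is $\sigma$-closed.

Now assign a separate coordinate $\xi\in I^1_\eta$ to each $x\in[\lambda]^\kappa\cap V_0$. Take a surjection $\pi:\kappa\to\bigcup_\alpha\bb K^1_\alpha(x,\eta)$ in $V_0$, and choose $y(\xi)$ so that $j(\pi)(y(\xi))=c_\eta\rest j(x)$. However $y$ is completed, we shall have
\begin{equation}\label{rep}
c_\eta\rest j(x)=j_y(\pi\circ a_\xi)(\kappa).
\end{equation}

\emph{Second round.} In $V_0[A]$ there are $\lambda$ sequences $D=\langle D_\alpha\mid\alpha\in X\rangle$ in which each $D_\alpha$ enumerates a maximal antichain of $\bb K^0_\alpha$ in some length less than $\sigma_1(\alpha)$. We treat them one at a time, in $\lambda$ steps. At step $\gamma$ we fix at most $\kappa$ further values of $y$ and choose a condition $d_\gamma\in j(\bb K^0)_\kappa$, so that the $d_\gamma$ are decreasing. The poset $j(\bb K^0)_\kappa$ is $\lambda$-closed by (\ref{sigma0}).

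Let $D$ be the sequence treated at step $\gamma$. It belongs to $V_0[A\rest I]$ for some $I\in V_0$ of size $\kappa$, and $I\sub I_{<\eta}$ for some $\eta<\kappa^+$. Set $y$ equal to $0$ wherever it is still undefined on $I$. This determines $j_y(D)_\kappa$, which by (a) has length less than $\delta_\eta$. Choose $d_\gamma$ below the earlier conditions and below some member of this antichain, say the $\zeta$-th. Set $y(\xi)=\zeta$ for some $\xi\in I^0_\eta$ at which $y$ is still undefined. Then
\begin{equation}\label{rep0}
d_\gamma\le j_y(h)(\kappa),\quad\text{where }h(\alpha)=D_\alpha(a_\xi(\alpha))\text{ whenever this is defined.}
\end{equation}
After $\lambda$ steps, set all remaining values of $y$ equal to $0$. The function $y$ is $\eta$-allowed for every $\eta$.

Let $U=\{B\sub\kappa\mid\kappa\in j_y(B)\}$. This is a normal measure in every admissible model. By (\ref{sigma0}), $X\in U$ and $[\sigma_0]_U\le\lambda$. Let $K^0$ be the set of $h\in\prod_\alpha\bb K^0_\alpha$ such that some $d_\gamma$ extends $j_y(h)(\kappa)$, and define $K^1$ from the $c_\eta$ in the same way. Both sets are directed modulo $U$, since compatible conditions can be merged by taking unions. Every sequence of maximal antichains of the $\bb K^0_\alpha$ in an admissible model belongs to $V_0[A]$, so $K^0$ is a guide by (\ref{rep0}).

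To see that $K^1$ is a guide, let $Q$ be $\kappa^+$-closed in $V_0$, and let $\dot D$ be an $\bb A\x Q$-name for a sequence of dense open subsets of the $\bb K^1_\alpha$. Starting from any $q_0\in Q$, we build in $V_0$ a decreasing sequence of conditions $q_\iota$ and increasing sequences of $x_\iota\in[\lambda]^\kappa$ and $\eta_\iota<\kappa^+$, for $\iota<\kappa$. At step $\iota$ we use Fact \ref{easton}(ii) to choose $q_{\iota+1}$ with the following property. For each $\alpha\in X$ and $c\in\bb K^1_\alpha(x_\iota,\eta_\iota)$ there is a maximal antichain of conditions $a\in\bb A$, each with an associated $c_a\le c$, such that
\[
(a,q_{\iota+1})\Vdash c_a\in\dot D_\alpha .
\]
Only $\kappa$ many conditions $a$ and $c_a$ are involved. Choose $x_{\iota+1}$ and $\eta_{\iota+1}$ so that they all belong to $\bb A\rest I_{<\eta_{\iota+1}}$ and $\bb K^1_\alpha(x_{\iota+1},\eta_{\iota+1})$, respectively.

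Let $q$ be a lower bound of the $q_\iota$, let $x=\bigcup_\iota x_\iota$, and let $\eta=\sup_\iota\eta_\iota$. Every element of $\bb K^1_\alpha(x,\eta)$ has size less than $\kappa$, so it was considered at some step. Hence the conditions $c_a$ with $a\in A$ generate dense open subsets of the posets $\bb K^1_\alpha(x,\eta)$. The sequence of these sets belongs to $V^\eta$, and $q$ forces that they are contained in the sets $\dot D_\alpha$. By density, every $Q$-generic filter contains such a $q$. Then (b) and (\ref{rep}) provide an element of $K^1$ which meets $D_\alpha$ for almost all $\alpha$.

Finally, $K^0\x K^1$ is a guide for the products, by Fact \ref{easton}(ii) applied to each $\bb K^0_\alpha\x\bb K^1_\alpha$.
\end{proof}

Fix $U$ as in the lemma. Let $\bb Q^*_n(\alpha)=\prod_\beta\bb Q_n(\alpha,\beta)/U$. This poset is $\sigma_0(\alpha)$-closed.

\begin{lemma}
For every $n\ge1$ there is a guide $K_n$ for $\langle\bb Q^*_n(\alpha)\mid\alpha\in X\rangle$.
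\end{lemma}

\begin{proof}
The image of a guide under a sequence of projections is a guide. So it suffices to find in $W$ a projection from $\bb K^0_\alpha\x\bb K^1_\alpha$ onto $\bb Q^*_n(\alpha)$. Since $U$ is $\kappa$-complete, $\bb Q^*_n(\alpha)$ is obtained from the definition of $\bb Q_n(\alpha,\beta)$ by replacing each $\sigma_r(\beta)$ with $[\sigma_r]_U$. These ordinals have size at most $2^\kappa=\lambda$.

As $k_{n+1}\ge k_n+2$, the first factor of $\bb Q^*_n(\alpha)$ is a projection of $\bb K^0_\alpha$. The factor at $\sigma_r(\alpha)$, for $r\ge1$, has the form
\[
\Add(\sigma_r(\alpha),\tau)\x\Col(\sigma_r(\alpha),{<}\tau'),\qquad |\tau|\le\lambda,\quad \tau'\le[\sigma_0]_U\le\lambda .
\]
In $W$ we have $\lambda=\kappa^{++}$. So this factor consists of the partial functions of size less than $\sigma_r(\alpha)$ on a set of size at most $\lambda$, with at most $\kappa^+$ possible values at each point. It is therefore a projection of the $r$-th factor of $\bb K^1_\alpha$.
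\end{proof}

\subsubsection{The Prikry forcing}

For $\vec\alpha=\langle\alpha_0,\dots,\alpha_l\rangle$ as in Section \ref{iter}, let $\bb Q(\vec\alpha)=\prod_{n<l}\bb Q_n(\alpha_n,\alpha_{n+1})$. If $l\ge1$, this forcing is $\sigma_0(\alpha_l)$-cc. A \emph{stem} is a pair $s=(\vec\alpha,\vec c\,)$ with $\vec c\in\bb Q(\vec\alpha)$. Its \emph{length} is $l$ and its \emph{top} is $\alpha_l$. There are fewer than $\kappa$ stems with a given top.

A \emph{constraint} is a sequence $F=\langle F_n\mid n\ge1\rangle$ of functions on increasing pairs from $X$ such that $F_n(\alpha,\beta)\in\bb Q_n(\alpha,\beta)$ and the function
\[
\alpha\mapsto F_n^\alpha=[F_n(\alpha,\cdot)]_U
\]
belongs to $K_n$.

\begin{definition}
The conditions of $\bb P$ are the tuples $p=(\vec\alpha,\vec c,h,B,F)$ such that $(\vec\alpha,\vec c\,)$ is a stem of some length $l$, $B\in U$ is a subset of $X\setminus(\alpha_l+1)$, $h$ is a function on $B$ with $h(\beta)\in\bb Q_l(\alpha_l,\beta)$, and $F$ is a constraint.

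A condition $p'=(\vec\alpha,\vec c\,',h',B',F')$ is a \emph{direct extension} of $p$, written $p'\le^*p$, if $\vec c\,'\le\vec c$, $B'\sub B$, $h'\le h$ pointwise on $B'$, and $F'_n\le F_n$ pointwise on $[B']^2$ for all $n>l$. For $\beta\in B$ let
\[
p\cat\beta=(\vec\alpha\cat\beta,\ \vec c\,\cat h(\beta),\ F_{l+1}(\beta,\cdot),\ B\setminus(\beta+1),\ F).
\]
We put $q\le p$ if $q\le^*p\cat\beta_1\cat\cdots\cat\beta_m$ for some $m\ge0$ and $\beta_1<\dots<\beta_m$ in $B$.
\end{definition}

Here and below, the third entry of a condition is tacitly restricted to the fourth. The forcing $\bb P$ has size $\lambda$ in $W$, and it is the same in all admissible models. Below a condition with stem $(\vec\alpha,\vec c\,)$, it is the product of $\bb Q(\vec\alpha)$ below $\vec c$ and a forcing which adds the remaining data.

A generic filter $H\sub\bb P$ gives a sequence $\langle\alpha_n\mid n<\omega\rangle$ cofinal in $\kappa$, and filters $H_i\sub\bb F_i$ whose finite products are generic over $W$. Starting from $Z_0=H_0$, Lemma \ref{Z}(ii) produces generic filters $Z_i\sub\bb Z_i$. The model for Theorem \ref{main} is
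\[
N=W[\langle\alpha_n\mid n<\omega\rangle,\langle Z_i\mid i<\omega\rangle].
\]
It lies between $W$ and $W[H]$, so it is a generic extension of $V$.

\subsection{The right continuum function}\label{cont}

\begin{theorem}\label{contthm}
In $N$, $\mu_i=\aleph_i$ and $2^{\mu_i}=\mu_{e(i)}$ for every $i<\omega$, and $2^\kappa=\lambda=\kappa^{++}$. Moreover, $N$ and $V_0[Z_i]$ have the same subsets of $\mu_i$.
\end{theorem}

The next five lemmas hold in every admissible model. For a subset $B$ of $X$ in $U$, a constraint $F$, and a stem $s$ of length $l\ge1$ with top $\alpha$, let
\[
p(s,B,F)=(s,\ F_l(\alpha,\cdot),\ B\setminus(\alpha+1),\ F).
\]

\begin{lemma}\label{diag}
Suppose that a set $B_s\in U$ and a constraint $F_s$ are given for each stem $s$. Then there are $B\in U$ and a constraint $F$ such that, for every stem $s$ with top $\alpha$, we have $B\setminus(\alpha+1)\sub B_s$, and $F_n\le F_{s,n}$ on $[B\setminus(\alpha+1)]^2$ for all $n$. Likewise, any fewer than $\kappa$ pairs $(B,F)$ have a common refinement.
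\end{lemma}

\begin{proof}
Any $\kappa$ elements $h_\xi$ of $K_n$ have a lower bound in $K_n$ modulo $U$. To see this, let $D_\alpha$ be the set of conditions in $\bb Q^*_n(\alpha)$ which, for each $\xi<\alpha$, either extend $h_\xi(\alpha)$ or are incompatible with it. It is dense and open by closure. Since $K_n$ is directed, an element of $K_n$ which meets almost all $D_\alpha$ is a lower bound.

Choose $F_n$ to represent a lower bound for all the $F_{s,n}$. By normality there is $B'_s\sub B_s$ in $U$ such that $F_n\le F_{s,n}$ on $[B'_s]^2$ for all $n$. Let $B$ be the set of $\beta\in X$ which belong to $B'_s$ for all $s$ with top below $\beta$. For the last statement, take the ordinary intersection instead.
\end{proof}

Say that a condition $(s,h,B',F')$ of length $l$ \emph{obeys} $(B,F)$ if $B'\sub B$ and $F'_n\le F_n$ on $[B']^2$ for $n>l$. Every condition has a direct extension which obeys $(B,F)$. If $p$ obeys $(B,F)$ and $q\le p$ has a longer stem $s$, then the top of $s$ is in $B$ and $q\le^*p(s,B,F)$.

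\begin{lemma}\label{capture}
For every open $D\sub\bb P$ there is a pair $(B,F)$ with the following property. If $q\in D$ has stem $(\vec\alpha,\vec c\,)$ with top in $B$, and $q\le^*p(\vec\alpha,\vec c,B,F)$, then $p(\vec\alpha,\vec c\,',B,F)\in D$ for some $\vec c\,'\le\vec c$.
\end{lemma}

\begin{proof}
For $\vec\alpha$ of length $l\ge1$ with top $\alpha$, let
\[
D_{\vec\alpha}=\{(\vec c,[h]_U)\mid (\vec\alpha,\vec c,h,B,F)\in D\text{ for some }B,F\}.
\]
This is an open subset of $\bb Q(\vec\alpha)\x\bb Q^*_l(\alpha)$. Let $\bar D_{\vec\alpha}$ be the dense open set obtained by adding the pairs with no extension in $D_{\vec\alpha}$. By Fact \ref{easton}(ii), the set of $w\in\bb Q^*_l(\alpha)$ for which $\{\vec c\mid(\vec c,w)\in\bar D_{\vec\alpha}\}$ is dense is itself dense and open. Let $E_{l,\alpha}$ be the intersection of these sets over the at most $\alpha$ sequences $\vec\alpha$ of length $l$ with top $\alpha$. It is still dense and open. Using the guides, choose a constraint $\bar F$ and $\bar B\in U$ such that $\bar F_l^\alpha\in E_{l,\alpha}$ for all $l\ge1$ and $\alpha\in\bar B$.

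For each stem $s=(\vec\alpha,\vec c\,)$ with $(\vec c,\bar F_l^\alpha)\in D_{\vec\alpha}$, choose a condition $(s,\bar F_l(\alpha,\cdot),B_s,F_s)\in D$. Apply Lemma \ref{diag} to these pairs, and let $(B,F)$ refine both the result and $(\bar B,\bar F)$. For every such $s$ with top in $B$, the condition $p(s,B,F)$ extends the chosen one, so it belongs to $D$.

Let $q$ be as in the statement, with third entry $h$. Then $(\vec c,[h]_U)\in D_{\vec\alpha}$ and $[h]_U\le\bar F^\alpha_l$. Choose $\vec c\,'\le\vec c$ with $(\vec c\,',\bar F_l^\alpha)\in\bar D_{\vec\alpha}$. This pair has the extension $(\vec c\,',[h]_U)$ in $D_{\vec\alpha}$, so it belongs to $D_{\vec\alpha}$. Hence $p(\vec\alpha,\vec c\,',B,F)\in D$.
\end{proof}

\begin{lemma}\label{cc}
$\bb P$ is $\kappa^+$-cc.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be a maximal antichain, let $D$ be the set of conditions below some member of $\mathcal A$, and let $(B,F)$ be given by Lemma \ref{capture}. Given $p\in\mathcal A$, extend it first to obey $(B,F)$, and then to a condition $q$ with a longer stem $(\vec\alpha,\vec c\,)$. There is a stem $s=(\vec\alpha,\vec c\,')$ with $\vec c\,'\le\vec c$ and $p(s,B,F)\in D$. This condition is compatible with $q$, so the member of $\mathcal A$ above it is $p$. Thus $s$ determines $p$, and there are only $\kappa$ stems.
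\end{proof}

\begin{lemma}\label{prikry}
Every sentence $\varphi$ of the forcing language is decided by some direct extension of any given condition $p$.
\end{lemma}

\begin{proof}
Let $D^0$ and $D^1$ be the sets of conditions forcing $\varphi$ and $\neg\varphi$. Let $(B^i,F^i)$ be the pair given by Lemma \ref{capture} for $D^i$. We may assume that $p$ obeys both pairs. Call a condition \emph{bad} if none of its direct extensions decides $\varphi$.

Suppose that $q=(\vec\alpha,\vec c,h,B,F)\le p$ is bad. We claim that $q\cat\beta$ is bad for almost all $\beta$. Otherwise there is a fixed $i$ such that, for almost all $\beta$, some direct extension of $q\cat\beta$ lies in $D^i$. For these $\beta$, Lemma \ref{capture} gives $\vec c_\beta\le\vec c$ and $h'(\beta)\le h(\beta)$ with
\[
p(\vec\alpha\cat\beta,\ \vec c_\beta\cat h'(\beta),\ B^i,F^i)\in D^i .
\]
Since $|\bb Q(\vec\alpha)|<\kappa$, the sequence $\vec c_\beta$ has a constant value $\vec c\,'$ on some $B'\sub B$ in $U$. Let $q'=(\vec\alpha,\vec c\,',h',B',F)$. The conditions $q'\cat\beta$ all lie in $D^i$ and are predense below $q'$. So $q'$ decides $\varphi$, a contradiction.

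If $p$ were bad, then by the claim and normality we could shrink its measure one set so that all conditions $p\cat\beta_1\cat\cdots\cat\beta_m$ are bad. No extension of the resulting condition would decide $\varphi$, which is impossible.
\end{proof}

\begin{lemma}\label{bounded}
Every bounded subset of $\kappa$ added by $\bb P$ is added by $\prod_{i<k_l}H_i$ for some $l\geq1$.
\end{lemma}

\begin{proof}
Let $p$ force $\dot u\sub\delta$, where $\delta<\kappa$. Extending $p$, assume that its stem $(\vec\alpha,\vec c\,)$ has length $l\ge1$ and top $\alpha>\delta$. For $\xi<\delta$ let $D^\xi$ be the set of conditions deciding whether $\xi\in\dot u$. By Lemma \ref{prikry}, the sets $D^\xi_{\vec\alpha}$, defined as in the proof of Lemma \ref{capture}, are dense and open. By Fact \ref{easton}(ii) and closure, we can strengthen the third entry of $p$ to a function $h$ such that, for each $\xi<\delta$, densely many $\vec c\,'$ satisfy $(\vec c\,',[h]_U)\in D^\xi_{\vec\alpha}$.

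Choose a witnessing condition for each such pair $(\xi,\vec c\,')$. There are fewer than $\kappa$ of them, so their measure one sets and constraints have a common refinement $(B,F)$, which we take to refine those of $p$ as well. Then $(\vec\alpha,\vec c,h,B,F)\le p$ forces that $\dot u$ is computed from the generic filter on $\bb Q(\vec\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contthm}]
Let $u\in N$ be a bounded subset of $\kappa$. Choose $l$ by Lemma \ref{bounded}, and put $m=k_l-1$ and $H^-=\prod_{i\le m}H_i$. By the product decomposition of $\bb P$, we have $W[H]=W[H^-\x H^+]$, where $H^+$ determines the $\alpha_n$ and the filters $H_i$ for $i>m$. The filters $Z_i$ are computed from $Z_m$ and $H^+$, so $N\sub W[Z_m][H^+]$. Hence
\[
u\in W[H^-]\cap W[Z_m][H^+].
\]
These two models are mutually generic over $W[Z_m]$, so $u\in W[Z_m]$. A nice name for $u$ has size less than $\kappa$, so in fact $u\in V_0[Z_m]$.

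By Lemma \ref{Z}(ii), it follows that $N$ and $V_0[Z_i]$ have the same subsets of $\mu_i$. Lemma \ref{Z}(iii) then gives the statements about the $\mu_i$. Finally, $\bb P$ is $\kappa^+$-cc and has size $\lambda$. So $\kappa^+$ is preserved, and $2^\kappa=\lambda=\kappa^{++}$ holds in both $W$ and $W[H]$, and therefore in $N$.
\end{proof}

\subsection{The tree property}\label{tp}

\subsubsection{The tree property below $\aleph_\omega$}

By the last statement of Theorem \ref{contthm}, part (iii) of Theorem \ref{main} is a consequence of the following.

\begin{theorem}
If $e(i)\ge i+2$, then $\TP(\mu_{i+2})$ holds in $V_0[Z_{i+2}]$.
\end{theorem}

Write $\theta=\mu_{i+1}$ and $\mu=\mu_{i+2}$, and
\[
\bb R=\bb R_{i+1},\qquad\bb E=\bb E_{i+1},\qquad\bb B=\bb A_{i+1},\qquad\bb D=\bb A_{i+2}.
\]
In this subsection $R,E,B,D$ denote the corresponding generic filters. We have $V_0[Z_{i+2}]=N^-[E]$, where $N^-$ is generated over $V_0$ by $R$, $B$, $D$ and the generic filter $g$ for $\bb M_{i+1}$. Since $e(i)\ge i+2$, the model $V_0[R]$ satisfies $2^{\mu_i}\ge\mu=\mu_i^{++}$.

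Let $\bb Y\in V_0[R]$ be the term forcing of $\bb M_{i+1}$. It is $\mu$-directed closed in $V_0[R]$, and by Fact \ref{easton} also in $V_0[R][D]$.

Call a finite product of Cohen forcings of $V_0$ \emph{low} if its factors are at cardinals among $\mu_0,\dots,\mu_i$. Call it \emph{middle} if its factors are at $\theta$ or, in case $\mu^-\in X$, at $\mu^-$. In that case $\mu^-$ is an inaccessible cardinal between $\theta$ and $\mu$. So in $V_0$ the low products are $\theta$-Knaster, and the middle products are $\theta$-closed and $\mu$-Knaster.

\begin{claim}\label{models}
Let $\bb E'$ be low and $\bb B'$ middle, and let $Y$ and $B'$ be generic for $\bb Y$ and $\bb B'$.
\begin{enumerate}[(i)]
\item In $V_0[R*Y][D][B']$, the forcing $\bb E'$ is $\theta$-cc and every ${<}\theta$-sequence of ordinals belongs to $V_0[R]$.
\item In $V_0[R*Y][D]$, the cardinal $\mu$ is regular and $\bb E'\x\bb B'$ is $\mu$-cc.
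\end{enumerate}
\end{claim}

\begin{proof}
Use the projections from the proof of Lemma \ref{Z}. For (i), apply Fact \ref{easton} at $\theta$ to $\bb R_i\x\bb A_i\rest\mu\x\bb E'$ and $\bb T_{i+1}\x\bb T_{i+2}\x\bb D\x\bb B'$, and also to the same pair without $\bb E'$. For (ii), apply it at $\mu$ to $\bb R\x\bb E'\x\bb B'$ and $\bb T_{i+2}\x\bb D$.
\end{proof}

Suppose for a contradiction that $T$ is a $\mu$-Aronszajn tree in $N^-[E]$.

\emph{Passing to the term forcing.} Forcing over $N^-[E]$ with the quotient $\bb S=\{q\in\bb Y\mid(\emptyset,q)\in g\}$ gives a model
\[
N^+=V_0[R*Y][D][B][E].
\]
The forcing $\bb S$ is $\theta$-closed in $N^-$. Indeed, by Claim \ref{models}(i), a decreasing sequence in $\bb S$ of length less than $\theta$ belongs to $V_0[R]$. The names for its coordinatewise unions form a condition $q\in\bb Y$. The generic collapsing functions extend the interpretations of these names, so $q\in\bb S$. Since $\bb E$ is $\theta$-cc in $N^-$, Lemma \ref{branch}, applied over $N^-$ to $\bb E$ and $\bb S$, shows that $T$ is Aronszajn in $N^+$.

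\emph{Lifting an embedding.} Take a large regular $\Theta>\kappa$, and let $\bb C$ be the forcing given by Lemma \ref{V0}(ii) for $\sigma=\mu$ and $V^*=V_0[D]$. It is middle, and possibly trivial. Let $C$ be $\bb C$-generic over $N^+$. In $V_0[D][C]$ we have an embedding
\[
j:V_0[D]\to M^*
\]
with critical point $\mu$ such that $j(f_\mu)(\mu)=\Theta<j(\mu)$ and $M^*$ is closed under $\Theta$-sequences. The definitions of $\bb R$, $\bb B$ and $\bb E$ give the same results in $V_0[D]$ as in $V_0$, so their images are computed in $M^*$. The models $M^*$ and $V_0$ have the same ${<}\theta$-sequences of ordinals.

Let $\bb A'=\Add(\mu_i,[\mu,j(\mu)))^{V_0}$. By Fact \ref{mitchell}(ii), in $M^*[R]$ the quotient $j(\bb R)/R$ is a projection of $\bb A'\x\Col(\theta,\Theta)\x\bb T'$ with $\bb T'$ $\theta$-closed. The forcing $\bb Y$ belongs to $M^*[R]$, so by Fact \ref{absorb}(i) we may replace $\Col(\theta,\Theta)$ by $\bb Y\x\Col(\theta,\Theta)$. Put $\bb T''=\Col(\theta,\Theta)\x\bb T'$. Then forcing over $M^*[R*Y]$ with $\bb A'\x\bb T''$ adds a $j(\bb R)$-generic filter $R^*\supseteq R$ such that $Y\in M^*[R^*]$. This lifts $j$ to $V_0[D][R]$.

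The directed set $j[Y]$ belongs to $M^*[R^*]$ and has size less than $j(\mu)$, so it has a lower bound in $j(\bb Y)$. The forcing $j(\bb Y)$ remains $\theta$-closed in the extension of $M^*[R*Y]$ by $\bb A'\x\bb T''$, because the ${<}\theta$-sequences of ordinals of that model lie in $M^*[R*Y][A']\sub M^*[R^*]$. In $M^*[R*Y]$, let $\bb T^*$ be the product of $\bb T''$ and the term forcing of $\bb A'\x\bb T''$-names for conditions in $j(\bb Y)$ below this lower bound. Then $\bb T^*$ is $\theta$-closed in $M^*[R*Y]$, and forcing with $\bb A'\x\bb T^*$ lifts $j$ to $V_0[D][R*Y]$.

The forcings $j(\bb B)$ and $j(\bb E)$ differ from $\bb B$ and $\bb E$ only in having more coordinates. In $V_0[D][C]$ they factor, along the action of $j$ on coordinates, as the product of $\bb B$ with a middle forcing and the product of $\bb E$ with a low forcing. Force over $N^+[C]$ with these two factors and with $\bb A'$, to obtain $B^*\supseteq j[B]$, $E^*\supseteq j[E]$ and $A'$. Put
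\[
V_2=V_0[R*Y][D][C][B^*].
\]

\emph{The tree property argument.} By Claim \ref{models}(ii), the Cohen forcings which lead from $N^+$ to $V_2[E^*\x A']$ have $\mu$-cc squares. By Fact \ref{square}, $T$ is Aronszajn in $V_2[E^*\x A']$.

By Claim \ref{models}(i), $j(\bb E)\x\bb A'$ is $\theta$-cc in $V_2$. Moreover, every ${<}\theta$-sequence of ordinals in $V_2$ belongs to $V_0[R]$, and hence to $M^*[R]$, so $\bb T^*$ is $\theta$-closed in $V_2$. Also $2^{\mu_i}\ge\mu=\mu_i^{++}$ holds in $V_2$. By Lemma \ref{branch}, forcing with $\bb T^*$ over $V_2[E^*\x A']$ adds no cofinal branch to $T$.

On the other hand, after this forcing $j$ lifts to $V_0[D][R*Y]$. By the product lemma $B^*\x E^*$ is generic over the target model, so $j$ lifts further to $N^+$. The predecessors of a node on level $\mu$ of $j(T)$ form a cofinal branch of $T$. This contradiction proves the theorem. \qed

\subsubsection{The tree property at $\aleph_{\omega+2}$}

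\begin{theorem}
$\TP(\lambda)$ holds in $W[H]$ and in $N$.
\end{theorem}

\begin{proof}
By Lemma \ref{cc}, $W[H]$ is a $\kappa^+$-cc extension of $W$, and therefore of the intermediate model $N$. By Lemma \ref{branch}, with $P$ and $Q$ trivial, a $\lambda$-Aronszajn tree of $N$ would remain Aronszajn in $W[H]$. So it is enough to treat $W[H]$.

Work in $V_0$. The construction of $\bb P$ applies to every $\bb W$-generic filter, so we may fix a name $\dot{\bb P}$ for it, which we regard as a name for a preorder on $\lambda$. We identify $\bb W*\dot{\bb P}$ with its dense subset of pairs $(w,\check\zeta)$. This is a $\lambda$-cc forcing contained in $V_\lambda$. Suppose that a condition $r$ forces $\dot T\sub V_\lambda$ to be a $\lambda$-Aronszajn tree.

Since $\lambda$ is $\Pi^1_1$-indescribable, there is a Mahlo cardinal $\gamma\in(\kappa,\lambda)$ with the following properties. The structure $V_\gamma$ contains $r$ and is elementary in $V_\lambda$, with all these objects and the function $\ell$ of $\bb L$ as predicates. The restricted forcing $\bb W\rest\gamma*\dot{\bb P}\rest\gamma$ is $\gamma$-cc, its second step is forced to be $\kappa^+$-cc, and in this forcing $r$ forces $\dot T\rest\gamma$ to be a $\gamma$-Aronszajn tree. The maximal antichains of the restricted forcing belong to $V_\gamma$, so by elementarity it is a complete suborder of $\bb W*\dot{\bb P}$.

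Let $\dot{\bb T}'$ name the forcing in (\ref{quot}), and let $\bb A'=\bb A\rest[\gamma,\lambda)$. Let $Q$ be the product of the two term forcings of $\bb W\rest\gamma$ and the term forcing of $\dot{\bb T}'$. Then $Q$ is $\kappa^+$-closed, and we have projections
\[
\bb A\x Q\ \longrightarrow\ \bb W\rest\gamma*(\bb A'\x\dot{\bb T}')\ \longrightarrow\ \bb W .
\]
Take a generic filter $A\x J$ for $\bb A\x Q$, and then a $\bb P$-generic filter $H$ over $V_0[A\x J]$, such that the induced filter on $\bb W*\dot{\bb P}$ contains $r$. Let $V_1$ be the induced extension by $\bb W\rest\gamma$, and let $A'\x J'$ be the induced filter on $\bb A'\x\bb T'$. Then
\[
V_1\sub W\sub V_1[A'\x J']\sub V_0[A\x J].
\]

In $V_1$ we have $2^\kappa=\gamma=\kappa^{++}$, the forcing $\bb P\rest\gamma$ is $\kappa^+$-cc, and $\bb T'$ is $\kappa^+$-closed. The filter $\bar H=H\cap\gamma$ is $\bb P\rest\gamma$-generic over $V_1$, and $T\rest\gamma$ is a $\gamma$-Aronszajn tree in $V_1[\bar H]$. By Fact \ref{easton}, $\bar H$ and $J'$ are mutually generic.

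The model $V_1[A'\x J']$ is admissible, so $\bb P$ is $\kappa^+$-cc in it by Lemma \ref{cc}. Since $\bb A'$ is $\kappa^+$-cc in $V_1[J']$, the model $V_1[A'\x J'][H]$ is a $\kappa^+$-cc extension of $V_1[J']$. It is therefore also a $\kappa^+$-cc extension of the intermediate model $V_1[\bar H\x J']$. By Lemma \ref{branch}, it contains no cofinal branch of $T\rest\gamma$. But it contains $T$, and any node of $T$ on level $\gamma$ determines such a branch. This is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Open questions}

Our preparation adds as many subsets to a Prikry point, relative to the cardinals above it, as it adds to $\kappa$. A larger gap at $\kappa$ would therefore force larger gaps below $\aleph_\omega$. For this reason the method does not settle \cite[Question 4.1]{Ste} for all $m$.

\begin{que}
Does Theorem \ref{main} remain true, for every $e$, with $2^{\aleph_\omega}=\aleph_{\omega+m}$ for a prescribed $2<m<\omega$?
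\end{que}

The extendible cardinal supplies the supercompact cardinals below $\kappa$ and the embedding in (\ref{sigma0}).

\begin{que}
Can the conclusion of Theorem \ref{main} be obtained from $\omega$ many supercompact cardinals, the assumption used in \cite{CF} and \cite{Ste}?
\end{que}

\end{document}
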